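\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Eigenvalue groups of nonsingular actions]{Eigenvalue groups of ergodic nonsingular actions are $H_{2}$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonsingular transformation, eigenvalue, cocycle, castle, type III factor}

\begin{abstract}
We prove that the group of $L^{\infty}$ eigenvalues of an ergodic nonsingular transformation is always an $H_{2}$-group, which settles a problem left open by the work of Host, M\'ela and Parreau. The same holds for actions of every locally compact second countable abelian group. As an application we determine the subgroups of $\mathbb{R}$ that occur as Connes' invariant $T(M)$ of a factor with separable predual.
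\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic nonsingular automorphism of a Lebesgue probability space $(X,\mathcal{B},\mu)$. A point $z$ of the unit circle $\mathbb{T}$ is an \emph{eigenvalue} of $T$ if $F\circ T=zF$ for some nonzero $F\in L^{\infty}(\mu)$. The eigenvalues form a group $e(T)$, and one would like to know which subgroups of $\mathbb{T}$ arise. When $T$ preserves $\mu$, they are exactly the countable ones. In general $e(T)$ is a Borel subgroup with a Polish topology of its own \cite{MS}, and it has Lebesgue measure zero when $T$ is conservative \cite{S}, but it can be uncountable \cite{O}. The basic examples have the form
\begin{equation}
\Big\{ z\in\mathbb{T}:\sum_{j}a_{j}\,|1-z^{n_{j}}|^{2}<\infty\Big\},\qquad a_{j}\geq0,\quad n_{j}\in\mathbb{Z}, \label{circle}
\end{equation}
and such groups are called \emph{$H_{2}$-groups}. Host, M\'ela and Parreau \cite{HMP} (see also Aaronson and Nadkarni \cite{AN}) showed that every $H_{2}$-group is an eigenvalue group. In the other direction they proved a separation theorem: a compact set disjoint from $e(T)$ is disjoint from some $H_{2}$-group containing $e(T)$. Whether $e(T)$ must itself be an $H_{2}$-group is recorded as an open problem in the survey of Danilenko and Silva \cite{DS}, and we know of no later progress on it. Here we show that it must. We then apply the result to rank one transformations, to von Neumann factors and to quasi-invariant measures.

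We work with more general acting groups, and we begin with the definitions. Let $G$ be a locally compact second countable abelian group, and let $(T_{g})_{g\in G}$ be an ergodic nonsingular measurable action of $G$ on $(X,\mathcal{B},\mu)$. A character $\chi\in\widehat{G}$ is an eigenvalue of the action if there is a nonzero $F\in L^{\infty}(\mu)$ such that, for each $g$, $F\circ T_{g}=\chi(g)F$ almost everywhere. By ergodicity we can take $|F|=1$. An $H_{2}$-group in $\widehat{G}$ is a set of the form
\begin{equation}
\Big\{ \chi\in\widehat{G}:\sum_{j}a_{j}\,|1-\chi(h_{j})|^{2}<\infty\Big\}, \label{H2}
\end{equation}
where $(a_{j})$ is a sequence in $[0,\infty)$ and $(h_{j})$ is a sequence in $G$, with repetitions allowed.

\begin{theorem}
\label{eigen}Let $G$ be a locally compact second countable abelian group. A subgroup of $\widehat{G}$ is the eigenvalue group of an ergodic nonsingular action of $G$ if and only if it is an $H_{2}$-group. In particular, $e(T)$ has the form \eqref{circle} for every ergodic nonsingular automorphism $T$.
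\end{theorem}

We deduce this from a statement about cocycles in which commutativity plays no part. Let $R$ be a nonsingular Borel equivalence relation on $X$ with countable classes. It is \emph{hyperfinite} if, off an invariant null set, it is an increasing union of Borel equivalence relations with finite classes. A \emph{cocycle} for $R$ with values in a Polish group $G$ is a Borel map $\sigma:R\rightarrow G$ satisfying
\begin{equation*}
\sigma(x,z)=\sigma(x,y)\,\sigma(y,z).
\end{equation*}
A Borel function $\alpha:X\rightarrow G$, called a \emph{transfer function}, changes $\sigma$ into the cohomologous cocycle
\begin{equation*}
\sigma^{\alpha}(x,y)=\alpha(x)\,\sigma(x,y)\,\alpha(y)^{-1}.
\end{equation*}
A \emph{coboundary} is a cocycle which, off an invariant null set, has the form $F(x)F(y)^{-1}$ with $F:X\rightarrow G$ Borel. We write $U(d)$ for the group of unitary $d\times d$ matrices and $\Vert\cdot\Vert$ for the Hilbert--Schmidt norm.

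\begin{theorem}
\label{series}Let $R$ be an ergodic nonsingular hyperfinite equivalence relation, and let $\sigma$ be a cocycle for $R$ with values in a Polish group $G$. Then there are sequences $a_{j}\geq0$ and $h_{j}\in G$ with the following property. For every $d$ and every continuous homomorphism $\pi:G\rightarrow U(d)$, the $U(d)$-valued cocycle $\pi\circ\sigma$ is a coboundary if and only if
\begin{equation*}
\sum_{j}a_{j}\,\Vert\pi(h_{j})-I\Vert^{2}<\infty.
\end{equation*}
\end{theorem}

Our use of transfer functions in Lemma \ref{castles} follows the proof of the speedup theorem of Babichev, Burton and Fieldsteel \cite{BBF}, which builds on \cite{AOW}. In that work a cocycle is described by nested castles along whose columns it is nearly constant. The castles are copied into a second system, and the errors are absorbed by a convergent sequence of transfer functions. We apply such a sequence to the pair consisting of $\sigma$ and the Radon--Nikodym cocycle. If every castle could be taken to have one tower, the theorem would reduce to classical facts about independent random variables. This cannot be arranged, since $R$ need not be of product type (see \cite{CW}). We copy the castles instead into a system where the towers containing a point at the successive stages are independent. Ergodicity ensures that the copy has the same tail probabilities as the original, and in the copy the required series can be written down.

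Several other ingredients have precedents. The existence of an equivalent Markov measure, which is part of Lemma \ref{castles}, is known from Dooley and Hamachi \cite{DH}. Martingale criteria for eigenvalues that involve an unknown phase for each tower, as Lemma \ref{criterion} does, were given in the measure preserving case by Bressaud, Durand and Maass \cite{BDM}. To eliminate the phases we use random loops and an auxiliary random path. These are adapted from the hexagons and the ladder process with which Dolgopyat and Sarig \cite{DoS} study additive functionals of uniformly elliptic Markov chains.

\section{Technical preliminaries}

Throughout this section $R$, $G$ and $\sigma$ are as in Theorem \ref{series}, and we discard invariant null sets without comment.

A \emph{tower} for $R$ is a finite family of disjoint sets of positive measure, called its \emph{levels}, one of which is designated as the \emph{base}. Each level comes with a Borel bijection onto the base whose graph lies in $R$, and for the base itself this is the identity. A \emph{castle} $\mathcal{C}$ is a finite or countable set of towers whose levels together partition $X$.

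Given castles $\mathcal{C}_{k}$, we write $v_{k}(x)\in\mathcal{C}_{k}$ for the tower containing $x$, and $b_{k}x$ for the image of $x$ in the base of that tower. We let $\mathcal{L}_{k}$ be the $\sigma$-algebra generated by the levels of $\mathcal{C}_{k}$, and we put
\begin{equation*}
R_{k}=\{(x,y):b_{k}x=b_{k}y\}.
\end{equation*}
The castle $\mathcal{C}_{0}$ will always consist of one tower with the single level $X$.

\begin{lemma}
\label{castles}There are castles $\mathcal{C}_{k}$, a probability measure $\nu$ equivalent to $\mu$, a transfer function $\alpha$, and functions $g_{k}:X\rightarrow G$, $k\geq1$, such that:

\begin{enumerate}
\item the relations $R_{k}$ increase to $R$, and the $\sigma$-algebras $\mathcal{L}_{k}$ increase and generate $\mathcal{B}$;

\item $g_{k}$ is constant on the levels of $\mathcal{C}_{k}$ and on the classes of $R_{k-1}$;

\item with $s_{k}=g_{1}\cdots g_{k}$, we have $\sigma^{\alpha}(x,y)=s_{k}(x)s_{k}(y)^{-1}$ for $(x,y)\in R_{k}$;

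\item if $A$ is a level of $\mathcal{C}_{k}$ and $B$ is the base of its tower, then $b_{k}$ carries $\nu(\,\cdot\mid A)$ to $\nu(\,\cdot\mid B)$;

\item for each $k$,
\begin{equation*}
\sum_{u,v}\big|\nu(v_{k}=u,\ v_{k+1}=v)-\nu(v_{k}=u)\,\nu(v_{k+1}=v)\big|\leq2^{-k}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R$ as an increasing union of Borel equivalence relations $R_{k}$ with finite classes, where $R_{0}$ is equality. Fix a Borel linear order on $X$, and let $b_{k}x$ be the least point of the $R_{k}$-class of $x$.

Let $\Delta:R\rightarrow(0,\infty)$ be the Radon--Nikodym cocycle, so that $\mu(\theta A)=\int_{A}\Delta(\theta x,x)\,d\mu$ for every Borel injection $\theta:A\rightarrow X$ with graph in $R$. Then $\tilde{\sigma}=(\sigma,\Delta)$ is a cocycle with values in $\tilde{G}=G\times(0,\infty)$. Let $\delta$ be the sum of a complete compatible metric on $G$ and the metric $|\log a-\log a^{\prime}|$ on $(0,\infty)$. Fix a dense sequence in $\tilde{G}$.

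We choose Borel functions $\tilde{g}_{k}$ with values in this sequence, with $\tilde{g}_{k}$ constant on $R_{k-1}$-classes, so that the functions
\begin{equation*}
\tilde{s}_{k}=\tilde{g}_{1}\cdots\tilde{g}_{k},\qquad\tilde{\alpha}_{k}(x)=\tilde{s}_{k}(x)\,\tilde{\sigma}(b_{k}x,x)
\end{equation*}
satisfy $\delta(\tilde{\alpha}_{k},\tilde{\alpha}_{k-1})<2^{-k}$ everywhere. Here $\tilde{s}_{0}$ and $\tilde{\alpha}_{0}$ are identically the unit element. Suppose that $\tilde{g}_{1},\dots,\tilde{g}_{k-1}$ have been chosen. Given $x$, consider the set of $g\in\tilde{G}$ such that
\begin{equation*}
\delta\big(\tilde{s}_{k-1}(y)\,g\,\tilde{\sigma}(b_{k}y,y),\ \tilde{\alpha}_{k-1}(y)\big)<2^{-k}
\end{equation*}
for all $y$ in the $R_{k-1}$-class of $x$. This set is open, because the class is finite. It contains $\tilde{\sigma}(b_{k-1}x,b_{k}x)$, for which all these distances vanish. We let $\tilde{g}_{k}(x)$ be the first term of the dense sequence that lies in it.

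The functions $\tilde{\alpha}_{k}$ converge uniformly to a function $(\alpha,w)$ with $|\log w|\leq1$. If $(x,y)\in R_{k}$ and $m\geq k$, then $b_{m}x=b_{m}y$, and $\tilde{g}_{j}(x)=\tilde{g}_{j}(y)$ for $j>k$. Hence
\begin{equation*}
\tilde{\alpha}_{m}(x)\,\tilde{\sigma}(x,y)\,\tilde{\alpha}_{m}(y)^{-1}=\tilde{s}_{m}(x)\tilde{s}_{m}(y)^{-1}=\tilde{s}_{k}(x)\tilde{s}_{k}(y)^{-1}.
\end{equation*}
Let $g_{k}$ be the first coordinate of $\tilde{g}_{k}$, write $\tilde{s}_{k}=(s_{k},w_{k})$, and let $m\rightarrow\infty$. The first coordinate gives (3). The second shows that the probability measure $\nu$ proportional to $w\mu$ has Radon--Nikodym cocycle $w_{k}(x)/w_{k}(y)$ on $R_{k}$.

Next we form the towers. Fix finite partitions $\mathcal{P}_{k}$ that together generate $\mathcal{B}$, and suppose that $\mathcal{C}_{k-1}$ has been defined. For $z\in b_{k}X$, list the $R_{k}$-class of $z$ as $z=z_{1}<\dots<z_{h}$. Partition $b_{k}X$ according to $h$ and, for every $i\leq h$, the value $\tilde{g}_{k}(z_{i})$, the level of $\mathcal{C}_{k-1}$ containing $z_{i}$, and the atom of $\mathcal{P}_{k}$ containing $z_{i}$. This partition is countable. Each atom $B$ of positive measure is the base of a tower with levels $\{z_{i}:z\in B\}$, $1\leq i\leq h$, and these towers make up $\mathcal{C}_{k}$. Conditions (1) and (2) hold by construction. Since $w_{k}$ is constant on the levels of $\mathcal{C}_{k}$, the map $b_{k}$ has constant Radon--Nikodym derivative with respect to $\nu$ on each level. This gives (4).

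It remains to arrange (5). The $\sigma$-algebras $\mathcal{I}_{m}$ of $R_{m}$-invariant sets decrease, and their intersection is trivial because $R$ is ergodic. By the reverse martingale theorem, $\nu(v_{k}=u\mid\mathcal{I}_{m})\rightarrow\nu(v_{k}=u)$ in $L^{1}(\nu)$ for each $k$ and $u$. As $v_{m}$ is $\mathcal{I}_{m}$-measurable,
\begin{equation*}
\sum_{v}\big|\nu(v_{k}=u,\ v_{m}=v)-\nu(v_{k}=u)\,\nu(v_{m}=v)\big|\longrightarrow0\qquad(m\rightarrow\infty).
\end{equation*}
This expression is at most $2\nu(v_{k}=u)$, so its sum over $u$ also tends to zero. Thus (5) holds along a suitable subsequence $0=k_{0}<k_{1}<\cdots$ of the castles. We take $g_{k_{i-1}+1}\cdots g_{k_{i}}$ as the new $i$th function, and then (1)--(4) remain true.
\end{proof}

We fix objects satisfying (1)--(5). Nothing else about their construction will be used.

\begin{lemma}
\label{criterion}Let $\pi:G\rightarrow U(d)$ be a continuous homomorphism. Then $\pi\circ\sigma$ is a coboundary if and only if there are functions $\rho_{k}:\mathcal{C}_{k}\rightarrow U(d)$ such that $\pi(g_{1}\cdots g_{k})\,\rho_{k}(v_{k})$ converges almost everywhere.
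\end{lemma}

\begin{proof}
We may replace $\sigma$ by $\sigma^{\alpha}$. Suppose that the functions $F_{k}=\pi(s_{k})\rho_{k}(v_{k})$ converge almost everywhere to $F$. By (3), $F_{k}(x)F_{k}(y)^{-1}=\pi(\sigma(x,y))$ on $R_{k}$. So $F(x)F(y)^{-1}=\pi(\sigma(x,y))$ on $R$.

Conversely, suppose that $F:X\rightarrow U(d)$ satisfies this last equation. By (3), $\pi(s_{k})^{-1}F$ is constant on $R_{k}$-classes, so it is a function of $b_{k}x$. By (4), its $\nu$-average over a level of $\mathcal{C}_{k}$ depends only on the tower $v$ to which the level belongs. Call this matrix $A_{k}(v)$. Since $s_{k}$ is $\mathcal{L}_{k}$-measurable,
\begin{equation*}
\E_{\nu}(F\mid\mathcal{L}_{k})=\pi(s_{k})A_{k}(v_{k}),
\end{equation*}
and this converges to $F$ almost everywhere by the martingale theorem. Let $\rho_{k}(v)$ be a unitary matrix nearest to $A_{k}(v)$. Then
\begin{equation*}
\Vert A_{k}(v_{k})-\rho_{k}(v_{k})\Vert\leq\Vert A_{k}(v_{k})-\pi(s_{k})^{-1}F\Vert\longrightarrow0
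\end{equation*}
almost everywhere, and so $\pi(s_{k})\rho_{k}(v_{k})\rightarrow F$.
\end{proof}

We now make the copy of the castles. Let $q_{k}$ be the distribution of $v_{k}$ under $\nu$. For $u\in\mathcal{C}_{k-1}$ and $v\in\mathcal{C}_{k}$, let $\kappa_{k}^{u,v}$ be the conditional distribution of $g_{k}$ given $v_{k-1}=u$ and $v_{k}=v$. If this condition has probability zero, let $\kappa_{k}^{u,v}$ be the point mass at the unit of $G$. All these distributions are carried by one countable subset of $G$.

On a new probability space take mutually independent random variables
\begin{equation*}
V_{k}\quad(k\geq0),\qquad\xi_{k}(u,v)\quad(k\geq1,\ u\in\mathcal{C}_{k-1},\ v\in\mathcal{C}_{k}),
\end{equation*}
where $V_{k}$ has distribution $q_{k}$ and $\xi_{k}(u,v)$ has distribution $\kappa_{k}^{u,v}$. Put
\begin{equation*}
\Gamma_{k}=\xi_{k}(V_{k-1},V_{k}).
\end{equation*}
We call a Borel set of sequences $(u_{0},\gamma_{1},u_{1},\gamma_{2},\dots)$ a \emph{tail set} if, for every $n$, membership in it depends only on $(u_{n},\gamma_{n+1},u_{n+1},\dots)$.

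\begin{lemma}
\label{copy}The sequences $(v_{0},g_{1},v_{1},g_{2},\dots)$ and $(V_{0},\Gamma_{1},V_{1},\Gamma_{2},\dots)$ belong to any given tail set with the same probability.
\end{lemma}

\begin{proof}
The pair $(g_{k},v_{k})$ is a function of $b_{k-1}x$. By (4), its conditional distribution given $\mathcal{L}_{k-1}$ depends only on $v_{k-1}$. All earlier terms of the sequence are $\mathcal{L}_{k-1}$-measurable. So, with $P_{k}(u,v)=\nu(v_{k}=v\mid v_{k-1}=u)$, the probability that $(v_{n},g_{n+1},\dots,g_{N},v_{N})$ equals $(u_{n},\gamma_{n+1},\dots,\gamma_{N},u_{N})$ is
\begin{equation*}
q_{n}(u_{n})\prod_{k=n+1}^{N}P_{k}(u_{k-1},u_{k})\,\kappa_{k}^{u_{k-1},u_{k}}(\gamma_{k}).
\end{equation*}
The corresponding probability for the copy is obtained by replacing each $P_{k}(u_{k-1},u_{k})$ with $q_{k}(u_{k})$. Make these replacements one at a time, in increasing order of $k$. When the $k$th factor is replaced, the coordinate $u_{k-1}$ has distribution $q_{k-1}$. The joint distribution therefore changes in $\ell^{1}$ norm by
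\begin{equation*}
\sum_{u,v}q_{k-1}(u)\,|P_{k}(u,v)-q_{k}(v)|,
\end{equation*}
which is at most $2^{-(k-1)}$ by (5). The total change is at most $2^{1-n}$, whatever $N$ is. Hence the two probabilities of any Borel set depending only on $(u_{n},\gamma_{n+1},\dots)$ differ by at most $2^{1-n}$. For a tail set this holds for all $n$.
\end{proof}

The last lemma is a matrix form of the familiar series tests of probability theory.

\begin{lemma}
\label{products}Let $Z_{1},Z_{2},\dots$ be random elements of $U(d)$.

\begin{enumerate}
\item[(a)] If the $Z_{k}$ are independent and $Z_{1}\cdots Z_{k}$ converges almost surely, then $\sum_{k}(d-\Vert\E Z_{k}\Vert^{2})<\infty$.

\item[(b)] If each $Z_{k}$ is independent of $(Z_{1},\dots,Z_{k-2})$ and $\sum_{k}\E\Vert Z_{k}-I\Vert^{2}<\infty$, then there are constants $c_{k}\in U(d)$ such that $Z_{1}\cdots Z_{k}c_{k}$ converges almost surely.
\end{enumerate}
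\end{lemma}

\begin{proof}
(a) As $n\rightarrow\infty$, $\sup_{m\geq n}\Vert Z_{n}\cdots Z_{m}-I\Vert$ tends to zero almost surely and boundedly. By independence, $(\E Z_{n})\cdots(\E Z_{m})\rightarrow I$ uniformly in $m\geq n$. So for some $n$ we have $\prod_{k=n}^{m}|\det\E Z_{k}|\geq\frac{1}{2}$ for all $m\geq n$. If $k\geq n$ and $t_{1},\dots,t_{d}\in(0,1]$ are the singular values of $\E Z_{k}$, then
\begin{equation*}
d-\Vert\E Z_{k}\Vert^{2}=\sum_{i}(1-t_{i}^{2})\leq-\sum_{i}\log t_{i}^{2}=-2\log|\det\E Z_{k}|,
\end{equation*}
and the right side is summable.

(b) Let $c_{0}=I$. Using the polar decomposition, choose $c_{k}\in U(d)$ successively so that $W_{k}=c_{k-1}^{-1}Z_{k}c_{k}$ has positive semidefinite expectation. The trace of $\E W_{k}$ is the sum of the singular values of $\E Z_{k}$, so it is at least $\operatorname{Re}\operatorname{tr}\E Z_{k}$. Since $0\leq\E W_{k}\leq I$, we get
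\begin{equation}
2\Vert I-\E W_{k}\Vert\leq2\operatorname{tr}(I-\E W_{k})=\E\Vert W_{k}-I\Vert^{2}\leq\E\Vert Z_{k}-I\Vert^{2}. \label{centering}
\end{equation}
Put $M_{k}=W_{1}\cdots W_{k}=Z_{1}\cdots Z_{k}c_{k}$. For $k\geq3$,
\begin{align*}
M_{k}-M_{k-1}={}&M_{k-2}(W_{k}-\E W_{k})+M_{k-2}(\E W_{k}-I)\\
&+M_{k-2}(W_{k-1}-I)(W_{k}-I).
\end{align*}
The second terms are absolutely summable by \eqref{centering}. The norms of the third terms have summable expectations, by \eqref{centering} and the Cauchy--Schwarz inequality. The first term has conditional expectation zero given $Z_{1},\dots,Z_{k-2}$, and its mean square is at most $\E\Vert W_{k}-I\Vert^{2}$. Thus the first terms with $k$ even are the increments of an $L^{2}$-bounded martingale, and so are those with $k$ odd. It follows that $M_{k}$ converges almost surely.
\end{proof}

\section{The main result}

We first prove Theorem \ref{series} and then deduce Theorem \ref{eigen} from it.

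\begin{proof}[Proof of Theorem \ref{series}]
Enlarge the probability space of the copy so that it carries a second sequence $(V_{k}^{\prime})$ distributed like $(V_{k})$, and two more arrays $\xi^{\prime}$ and $\xi^{\prime\prime}$ distributed like $\xi$, all mutually independent. For $k\geq1$ put
\begin{equation}
L_{k}=\xi_{k}(V_{k-1},V_{k})\,\xi_{k+1}(V_{k},V_{k+1})\,\big[\xi_{k}^{\prime}(V_{k-1},V_{k}^{\prime})\,\xi_{k+1}^{\prime}(V_{k}^{\prime},V_{k+1})\big]^{-1}. \label{loop}
\end{equation}
Thus $L_{k}$ compares two ways of passing from the tower $V_{k-1}$ to the tower $V_{k+1}$. It takes countably many values. Let $(a_{j},h_{j})$ list the pairs $(\mathbb{P}(L_{k}=h),h)$, where $k\geq1$ and $h$ is a value of $L_{k}$. This list does not depend on any representation of $G$.

Fix a continuous homomorphism $\pi:G\rightarrow U(d)$, and let $\varepsilon_{k}=\E\Vert\pi(L_{k})-I\Vert^{2}$. Then
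\begin{equation*}
\sum_{j}a_{j}\,\Vert\pi(h_{j})-I\Vert^{2}=\sum_{k}\varepsilon_{k}.
\end{equation*}
For given functions $\rho_{k}$, the sequences for which $\pi(\gamma_{1}\cdots\gamma_{k})\rho_{k}(u_{k})$ converges form a tail set, because a fixed unitary factor on the left does not affect convergence. So by Lemmas \ref{criterion} and \ref{copy}, $\pi\circ\sigma$ is a coboundary if and only if there are $\rho_{k}:\mathcal{C}_{k}\rightarrow U(d)$, $k\geq0$, such that
\begin{equation}
\pi(\Gamma_{1}\cdots\Gamma_{k})\,\rho_{k}(V_{k})\quad\text{converges almost surely.} \label{converge}
\end{equation}
We must show that such $\rho_{k}$ exist exactly when $\sum_{k}\varepsilon_{k}<\infty$.

Suppose first that \eqref{converge} holds. Let
\begin{equation*}
\eta_{k}=d-\big\Vert\E\big(\pi(\Gamma_{k}\Gamma_{k+1})\mid V_{k-1},V_{k+1}\big)\big\Vert^{2}.
\end{equation*}
Given $V_{k-1}$ and $V_{k+1}$, the two products compared in \eqref{loop} are independent and identically distributed. For independent, identically distributed unitary matrices $A$ and $A^{\prime}$ one has $\E\Vert A-A^{\prime}\Vert^{2}=2d-2\Vert\E A\Vert^{2}$. Hence
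\begin{equation}
\varepsilon_{k}=2\,\E\eta_{k}. \label{variance}
\end{equation}
Condition on $V_{0},V_{2},V_{4},\dots$, and for odd $k$ consider
\begin{equation*}
Y_{k}=\rho_{k-1}(V_{k-1})^{-1}\,\pi(\Gamma_{k}\Gamma_{k+1})\,\rho_{k+1}(V_{k+1}).
\end{equation*}
After the conditioning, $Y_{k}$ is a function of $V_{k}$, $\xi_{k}$ and $\xi_{k+1}$, so these matrices are independent. The products $Y_{1}Y_{3}\cdots Y_{k}$ telescope, and they converge by \eqref{converge}. Lemma \ref{products}(a) and the unitary invariance of the norm show that $\sum_{k\text{ odd}}\eta_{k}<\infty$ almost surely. Conditioning on $V_{1},V_{3},\dots$ gives the same conclusion for even $k$.

Now $0\leq\eta_{k}\leq d$, and $\eta_{k}$ is a function of $V_{k-1}$ and $V_{k+1}$. As $k$ runs through a residue class modulo $4$, the $\eta_{k}$ are therefore independent and uniformly bounded, and their sum is almost surely finite. By the three series theorem their expectations are summable. Adding over the four classes and using \eqref{variance}, we obtain $\sum_{k}\varepsilon_{k}<\infty$.

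Suppose conversely that $\sum_{k}\varepsilon_{k}<\infty$. We construct the $\rho_{k}$ by joining each tower to the auxiliary path $(V_{k}^{\prime})$. Put
\begin{equation*}
\Gamma_{k}^{\prime}=\xi_{k}^{\prime}(V_{k-1}^{\prime},V_{k}^{\prime}),\qquad Q_{k}=\pi(\Gamma_{1}^{\prime}\cdots\Gamma_{k}^{\prime}),
\end{equation*}
and for $k\geq0$ and $v\in\mathcal{C}_{k}$ let
\begin{equation*}
\rho_{k}(v)=\pi\big(\xi_{k+1}^{\prime\prime}(v,V_{k+1}^{\prime})\big)\,Q_{k+1}^{-1}.
\end{equation*}
These functions depend only on $V^{\prime}$, $\xi^{\prime}$ and $\xi^{\prime\prime}$. Let $Z_{k}=\rho_{k-1}(V_{k-1})^{-1}\pi(\Gamma_{k})\rho_{k}(V_{k})$. Then
\begin{equation*}
Z_{k}=Q_{k}\,\pi\Big(\xi_{k}^{\prime\prime}(V_{k-1},V_{k}^{\prime})^{-1}\,\Gamma_{k}\,\xi_{k+1}^{\prime\prime}(V_{k},V_{k+1}^{\prime})\,(\Gamma_{k+1}^{\prime})^{-1}\Big)\,Q_{k}^{-1}.
\end{equation*}
So $\Vert Z_{k}-I\Vert$ is the distance between the images under $\pi$ of
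\begin{equation*}
\xi_{k}(V_{k-1},V_{k})\,\xi_{k+1}^{\prime\prime}(V_{k},V_{k+1}^{\prime})\quad\text{and}\quad\xi_{k}^{\prime\prime}(V_{k-1},V_{k}^{\prime})\,\xi_{k+1}^{\prime}(V_{k}^{\prime},V_{k+1}^{\prime}).
\end{equation*}
The four towers and the four arrays that appear here are mutually independent. This pair therefore has the same distribution as the pair compared in \eqref{loop}, with $V_{k+1}^{\prime}$ in place of $V_{k+1}$. Hence $\E\Vert Z_{k}-I\Vert^{2}=\varepsilon_{k}$.

By Fubini's theorem we can fix values of $V^{\prime}$, $\xi^{\prime}$ and $\xi^{\prime\prime}$ for which $\sum_{k}\E\Vert Z_{k}-I\Vert^{2}<\infty$, the expectation now being taken over $V$ and $\xi$ alone. The $\rho_{k}$ are then no longer random. The matrix $Z_{k}$ is a function of $V_{k-1}$, $V_{k}$ and $\xi_{k}$, so it is independent of $(Z_{1},\dots,Z_{k-2})$. Lemma \ref{products}(b) gives $c_{k}\in U(d)$ such that
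\begin{equation*}
Z_{1}\cdots Z_{k}c_{k}=\rho_{0}(V_{0})^{-1}\,\pi(\Gamma_{1}\cdots\Gamma_{k})\,\rho_{k}(V_{k})c_{k}
\end{equation*}
converges almost surely. Thus \eqref{converge} holds for the functions $v\mapsto\rho_{k}(v)c_{k}$.
\end{proof}

The case of one tower at each stage is classical (see \cite{O}, \cite{HMP}), and we record it for later use. From now on $G$ is locally compact, second countable and abelian, and is written additively.

\begin{corollary}
\label{product}Let $p_{k}$ be probability measures on $G$ with finite supports $C_{k}$. On the space $\prod_{k}(C_{k},p_{k})$, let $R$ be the relation of agreeing in all but finitely many coordinates, and let $\sigma(x,y)=\sum_{k}(x_{k}-y_{k})$. For $\chi\in\widehat{G}$ put $\hat{p}_{k}(\chi)=\int\chi\,dp_{k}$. Then $\chi\circ\sigma$ is a coboundary if and only if $\sum_{k}(1-|\hat{p}_{k}(\chi)|^{2})<\infty$.
\end{corollary}

\begin{proof}
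The relation $R$ is ergodic by the zero-one law. The cylinders of length $k$ are the levels of a single tower, and these castles satisfy (1)--(5) with $\nu$ the product measure, $\alpha=0$ and $g_{k}(x)=x_{k}$. By \eqref{variance}, $\varepsilon_{k}=2(1-r_{k}r_{k+1})$, where $r_{k}=|\hat{p}_{k}(\chi)|^{2}$. Finally,
\begin{equation*}
1-r_{k}\leq1-r_{k}r_{k+1}\leq(1-r_{k})+(1-r_{k+1}).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Let $(T_{g})$ be an ergodic nonsingular action of $G$. For $F\in L^{\infty}(\mu)$ the map $g\mapsto F\circ T_{g}$ is weak$^{\ast}$ continuous. Hence $N=\{g:T_{g}=\mathrm{id}\text{ a.e.}\}$ is a closed subgroup, and a countable dense subgroup $D\subset G$ acts ergodically. Let $R$ be the orbit relation of $D$. It is hyperfinite, as is the orbit relation of every nonsingular action of a countable amenable group \cite{CFW}.

For $g\in D\setminus N$ the set of fixed points of $T_{g}$ is $D$-invariant and not conull, so it is null. Off an invariant null set, the formula
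\begin{equation*}
\sigma(T_{g}x,x)=g+N\qquad(g\in D)
\end{equation*}
therefore defines a cocycle for $R$ with values in $G/N$. By continuity, the equation $F\circ T_{g}=\chi(g)F$ holds for all $g\in G$ once it holds for all $g\in D$. So $\chi$ is an eigenvalue if and only if $\chi$ is trivial on $N$ and $\chi\circ\sigma$ is a coboundary.

Apply Theorem \ref{series} to $\sigma$, and lift the resulting elements of $G/N$ to $G$. To the series so obtained add terms $|1-\chi(h)|^{2}$, where $h$ runs through a countable dense subset of $N$ and each $h$ is repeated infinitely often. The added terms have finite sum exactly when $\chi$ is trivial on $N$. The combined series exhibits the eigenvalue group in the form \eqref{H2}.

For the converse we use the standard construction. Let $H$ be given by \eqref{H2}. By splitting terms we may assume that $a_{k}\leq\frac{1}{2}$ for all $k$. Let $p_{k}=(1-a_{k})\delta_{0}+a_{k}\delta_{h_{k}}$, so that
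\begin{equation*}
1-|\hat{p}_{k}(\chi)|^{2}=a_{k}(1-a_{k})\,|1-\chi(h_{k})|^{2}.
\end{equation*}
With $X=\prod_{k}C_{k}$ and with $R$ and $\sigma$ as in Corollary \ref{product}, the cocycle $\chi\circ\sigma$ is a coboundary exactly when $\chi\in H$. Consider the algebra of those $f\in L^{\infty}(X\times G)$ which satisfy $f(x,g+\sigma(x,y))=f(y,g)$ for $(x,y)\in R$. The group $G$ acts on it by translation in the second variable, and only the constants are fixed, since $R$ is ergodic. A point realization \cite{M} gives an ergodic nonsingular action of $G$, the Mackey range of $\sigma$. Its eigenfunctions of modulus one with eigenvalue $\chi$ are the members of the algebra of the form $F(x)^{-1}\chi(g)$, with $|F|=1$. Such a function belongs to the algebra if and only if $\chi(\sigma(x,y))=F(x)F(y)^{-1}$. So the eigenvalue group is $H$.
\end{proof}

\section{Rank one models, factors and quasi-invariant measures}

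Theorem \ref{eigen} allows any ergodic system to be replaced by a very special one with the same eigenvalues. We call a nonsingular automorphism \emph{rank one} if it is obtained from an interval by repeatedly cutting a single tower into finitely many columns and stacking these with spacers. The columns may have unequal widths, each level is mapped affinely onto the next, and the levels are required to generate the $\sigma$-algebra.

\begin{corollary}
\label{rank one}For every conservative ergodic nonsingular automorphism $T$ there is a rank one automorphism $T^{\prime}$ with $e(T^{\prime})=e(T)$.
\end{corollary}

\begin{proof}
By Theorem \ref{eigen}, $e(T)=\{\psi<\infty\}$, where $\psi(z)=\sum_{j}a_{j}|1-z^{n_{j}}|^{2}$. We may assume that $n_{j}\geq1$ and $0<a_{j}\leq\frac{1}{4}$. Since $e(T)\neq\mathbb{T}$ by \cite{S}, we have $\sum_{j}a_{j}=\infty$.

We define heights $\ell_{k}$ and measures $p_{k}$ on $\mathbb{Z}$, starting from $\ell_{0}=1$. Given $\ell=\ell_{k-1}$, let $\theta_{k}$ be the probability measure proportional to $\sum_{j\leq J}a_{j}\delta_{\ell n_{j}}$, where $J$ is so large that $\sum_{j\leq J}a_{j}\geq2^{k}\ell^{2}$. As $|1-z^{\ell n}|\leq\ell|1-z^{n}|$,
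\begin{equation*}
\int|1-z^{n}|^{2}\,d\theta_{k}(n)\leq2^{-k}\psi(z).
\end{equation*}
Let $\theta_{k}^{\prime}$ be the image of $\theta_{k}$ under $n\mapsto-n-n_{k}$, and put
\begin{equation*}
p_{k}=(1-2a_{k})\delta_{0}+a_{k}\theta_{k}+a_{k}\theta_{k}^{\prime}.
\end{equation*}
The points of the support $C_{k}$ of $p_{k}$ are at least $\ell_{k-1}$ apart. Let $\ell_{k}=\ell_{k-1}+\max C_{k}-\min C_{k}$.

To build $T^{\prime}$, cut the tower of height $\ell_{k-1}$ into columns of relative widths $p_{k}(c)$, $c\in C_{k}$. Stack them so that column $c$ begins at height $c-\min C_{k}$, and fill the gaps with spacers of total length at most $2^{-k}$. The top and bottom columns have relative width at most $\frac{1}{4}$, so the limit $T^{\prime}$ and its inverse are defined almost everywhere. Since $\prod_{k}(1-2a_{k})=0$, the levels generate, and the initial interval can be identified with $\prod_{k}(C_{k},p_{k})$. This interval meets almost every orbit. On it the orbit relation is the relation $R$ of Corollary \ref{product}, and $x=(T^{\prime})^{\sigma(x,y)}y$ for $(x,y)\in R$. So $T^{\prime}$ is ergodic, and $z\in e(T^{\prime})$ if and only if $\sum_{k}(1-|\hat{p}_{k}(z)|^{2})<\infty$.

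Put $\varphi_{k}(z)=\int|1-z^{c}|^{2}\,dp_{k}(c)$. Because $p_{k}(0)\geq\frac{1}{2}$, the variance
\begin{equation*}
1-|\hat{p}_{k}(z)|^{2}=\frac{1}{2}\iint|z^{c}-z^{c^{\prime}}|^{2}\,dp_{k}(c)\,dp_{k}(c^{\prime})
\end{equation*}
lies between $\frac{1}{2}\varphi_{k}(z)$ and $\varphi_{k}(z)$. Moreover,
\begin{equation*}
\varphi_{k}(z)=a_{k}\int\big(|1-z^{n}|^{2}+|1-z^{n+n_{k}}|^{2}\big)\,d\theta_{k}(n),
\end{equation*}
and so the triangle inequality gives
\begin{equation*}
\tfrac{1}{2}a_{k}|1-z^{n_{k}}|^{2}\leq\varphi_{k}(z)\leq2a_{k}|1-z^{n_{k}}|^{2}+2^{-k}\psi(z).
\end{equation*}
Hence $\sum_{k}\varphi_{k}(z)<\infty$ if and only if $\psi(z)<\infty$.
\end{proof}

Next we consider von Neumann algebras. For a factor $M$, Connes \cite{C} defined $T(M)$ to be the group of those $t\in\mathbb{R}$ for which the modular automorphism at time $t$ is inner. We use two known facts. First, if $M$ has separable predual, then $T(M)$ is the eigenvalue group of an ergodic nonsingular flow, the flow of weights of $M$ \cite{CT}. Here $t$ is identified with the character $h\mapsto e^{ith}$. Second, suppose that $M$ is an infinite tensor product of $2\times2$ matrix algebras, with respect to states with eigenvalues $1/(1+\lambda_{k})$ and $\lambda_{k}/(1+\lambda_{k})$, where $0<\lambda_{k}\leq1$. Then by \cite{C}, $t\in T(M)$ if and only if
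\begin{equation*}
\sum_{k}\Big(1-\frac{|1+\lambda_{k}^{1+it}|}{1+\lambda_{k}}\Big)<\infty,
\end{equation*}
or equivalently,
\begin{equation}
\sum_{k}\lambda_{k}\,|1-\lambda_{k}^{it}|^{2}<\infty. \label{connes}
\end{equation}
The next result says that these examples already exhaust the range of the invariant. Reductions to $2\times2$ matrices like the one in its proof are used for flows of weights in \cite{GS} and \cite{BV}.

\begin{corollary}
\label{factors}For a subgroup $H\subset\mathbb{R}$ the following are equivalent:

\begin{enumerate}
\item[(i)] $H=T(M)$ for some factor $M$ with separable predual;

\item[(ii)] $H$ is an $H_{2}$-group;

\item[(iii)] $H=T(M)$ for some infinite tensor product $M$ of $2\times2$ matrix algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{eigen} shows that (i) implies (ii), and clearly (iii) implies (i). Assume (ii). If $H$ is cyclic or trivial, it is obtained from \eqref{connes} by letting $\lambda_{k}$ take one value, or two values with incommensurable logarithms, infinitely often. So suppose that $H$ is neither.

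Write $H=\{t:\int|1-e^{ith}|^{2}\,dm(h)<\infty\}$, where $m$ is a measure on $(0,\infty)$. If all neighborhoods of some $h_{0}>0$ had infinite measure, then $H$ would lie in $(2\pi/h_{0})\mathbb{Z}$. So $m$ is finite on compact subsets of $(0,\infty)$. Since $H\neq\{0\}$, it follows that $\int_{(0,1)}h^{2}\,dm<\infty$. We may therefore discard the part of $m$ on $(0,1)$.

For $n\geq1$ let $m_{n}$ be the restriction of $m$ to $I_{n}=[\sqrt{n},\sqrt{n+1})$. If $m_{n}\neq0$, let $A$ be its mass, and let $c$ and $s^{2}$ be the mean and variance of $m_{n}/A$. Put $m_{n}^{\prime}=\frac{A}{2}(\delta_{c-s}+\delta_{c+s})$. Both measures are carried by the points within $|I_{n}|$ of $c$. Fix $t$, let $n$ be so large that $|t|\,|I_{n}|\leq1$, and choose $\vartheta\in[-\pi,\pi]$ congruent to $tc$ modulo $2\pi$. For $|u|\leq\pi+1$, the quantity $|1-e^{iu}|^{2}$ lies between two absolute positive multiples of $u^{2}$. Taking $u=\vartheta+t(h-c)$, we see that the integrals of $|1-e^{ith}|^{2}$ against $m_{n}$ and against $m_{n}^{\prime}$ both lie between absolute positive multiples of $A(\vartheta^{2}+t^{2}s^{2})$. So $\sum_{n}m_{n}^{\prime}$ also defines $H$.

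We now have $H=\{t:\sum_{j}a_{j}|1-e^{ith_{j}}|^{2}<\infty\}$ with $h_{j}>0$ and $\sum_{j}e^{-h_{j}}<\infty$. Let the sequence $(\lambda_{k})$ contain $\lceil a_{j}e^{h_{j}}\rceil$ terms equal to $e^{-h_{j}}$ for each $j$, together with infinitely many terms equal to $1$. The series \eqref{connes} then differs from the series defining $H$ by at most $4\sum_{j}e^{-h_{j}}$. This proves (iii).
\end{proof}

Finally, let $\tau$ be a probability measure on $\widehat{G}$. Its \emph{group of quasi-invariance} $H(\tau)$ consists of those $\chi$ for which $\delta_{\chi}\ast\tau$ is equivalent to $\tau$. We call $\tau$ \emph{ergodic} if the constants are the only elements of $L^{\infty}(\tau)$ fixed by all translations from $H(\tau)$. The link between these groups and eigenvalue groups goes back to \cite{AN} and \cite{HMP}, and we include the short argument that we need.

\begin{corollary}
\label{quasi}If $\tau$ is ergodic, then $H(\tau)$ is an $H_{2}$-group.
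\end{corollary}

\begin{proof}
For $g\in G$ let $U_{g}$ be multiplication by the function $\omega\mapsto\omega(g)$ on $L^{2}(\tau)$. For $\chi\in H(\tau)$ let $S_{\chi}$ be translation by $\chi$, made unitary by the square root of the Radon--Nikodym derivative. Then $U_{g}S_{\chi}U_{g}^{-1}=\chi(g)S_{\chi}$. So $G$ acts by conjugation on the abelian von Neumann algebra $\mathcal{A}$ generated by the $S_{\chi}$.

A fixed element of $\mathcal{A}$ commutes with every $U_{g}$, and is therefore a multiplication operator. It also commutes with every $S_{\chi}$, so it is a scalar. By \cite{M} we obtain an ergodic nonsingular action of $G$, and every $\chi\in H(\tau)$ is an eigenvalue of it.

Conversely, if $\chi$ is an eigenvalue, there is a unitary $W\in\mathcal{A}$ with $W^{-1}U_{g}W=\chi(g)U_{g}$ for all $g$. The representations $U$ and $\chi U$ then have the same maximal spectral type, which means that $\delta_{\chi}\ast\tau$ is equivalent to $\tau$. Thus $H(\tau)$ is the eigenvalue group of this action, and Theorem \ref{eigen} applies.
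\end{proof}

\end{document}
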